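\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Full Distribution of Leader Collisions and the Finite-Size Crossover in a Freely Expanding Jepsen Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the joint distribution of the velocity of the rightmost particle (the ``leader") of a freely expanding Jepsen gas and of the number $n_c$ of its collisions up to time $t$. For any initial velocity distribution and any particle number $N$, the problem reduces exactly to one linear differential equation of second order. When $t$ and $N$ are large, in any proportion, we obtain ${\rm Prob}(n_c=k)$ with vanishing relative error, throughout the range where $k$ is proportional to its typical value. The rate function and the finite-size crossover functions are universal and depend on a single tail parameter. Conditioning on $n_c$ deforms the known scaling laws of the leader's velocity into a new family. For a representative of each universality class, the generating function of $n_c$ in the infinite gas is given in closed form at all times. Finally, in the infinite gas $n_c$ is Gaussian up to an error of at most five divided by its standard deviation, for every velocity density with finite mean.
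\end{abstract}

\maketitle

\section{Introduction}

The maximum of many independent random variables obeys one of three classical limit laws~\cite{resnick}. Less is known about the history of a maximum that changes hands in the course of time, because its successive holders are strongly correlated. A simple setting for this question is the Jepsen gas~\cite{jepsen}, a line of equal hard points that swap velocities when they meet.

Initially the {\em leader} is at $X_0=0$, and $N$ further particles are independent and uniform in $[-L,0]$, with density $n_0=N/L$. The $N+1$ velocities are drawn independently from a density $\phi$ on $[0,\infty)$. The leader then follows the upper envelope of the free trajectories $X_i+V_it$. We write $V$ for its velocity at time $t$, and $n_c$ for the number of its collisions up to that time. In the quasispecies model of Krug and Karl~\cite{krug}, these are the fitness of the dominant genotype and the number of times that genotype has been replaced.

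A time scale $t^*(N)$ separates a {\em growing regime}, where the size of the gas is not felt, from a {\em stationary regime}, where the fastest trajectory has taken over. In the stationary regime, Sire, Majumdar, and Dean~\cite{sire} approximated the successive leaders by a random walk. They obtained the mean, the variance, and the Gaussian bulk of $n_c$, and an approximate full distribution for exponential $\phi$. In the growing regime, Bena and Majumdar~\cite{bena} found three scaling laws for $V$ and the logarithmic growth of $\langle n_c\rangle$. They calculated the variance for exponential $\phi$ and inferred it in the other cases by matching. They left open the full distribution of $n_c$ and the crossover between the regimes. Later work treated jump rates in the shell model~\cite{jain} and the collisions of the whole gas~\cite{sabha}.

Successive leaders are vertices of the convex hull of the points $(X_i,V_i)$, so the closest rigorous results concern random polygons spanned by {\em uniform} points. Groeneboom~\cite{groeneboom} introduced the Markov description of their vertices and proved central limit theorems. Gaussian approximations valid for every convex container are given in Refs.~\cite{pardon,thale}. For the convex chain in a triangle, Buchta~\cite{buchta} found the distribution of the vertex number, and Gusakova and Th\"ale~\cite{gt} showed that it is a sum of independent Bernoulli variables. Besau and Th\"ale~\cite{bt} derived a hypergeometric generating function (see also Ref.~\cite{gm}), a large deviation principle, and precise asymptotic probabilities. This triangle corresponds to one value of the tail parameter introduced below, $\kappa=1/2$, in the stationary regime. We borrow from these works the idea of exploiting real zeros of a generating function.

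Our aim is to obtain, for all three tail classes and at every stage of the crossover,\\
(A) the distribution of $V$, and\\
(B) the full distribution of $n_c$, jointly with $V$.\\
Section~\ref{summary} states the results, of which Result~2 is the main one. Section~\ref{velocity} gives the weight of a leader history and settles (A), and Sec.~\ref{collision} settles (B). Section~\ref{example} solves a family of examples at all times, and Sec.~\ref{end} concludes. The estimates are proved in Appendices A--D.

\section{Summary of the main results}
\label{summary}

We use units in which $n_0=1$, so that $L=N$ and $t$ stands for $n_0t$. The sign $\simeq$ means that the ratio of the two sides tends to one. Let $V_c\leqslant\infty$ be the upper end of the support of $\phi$, and set
\begin{equation}
\Phi(v)=\int_v^\infty\!\phi\,,\qquad \alpha(v)=\int_v^\infty\!\Phi\,,\qquad b(v)=\frac{\alpha}{\Phi}\,,\qquad K(v)=\frac{\phi\,\alpha}{\Phi^2}\,.
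\end{equation}
The mean velocity $\mu=\alpha(0)$ is assumed finite. Results 1--3 use the von Mises condition~\cite{resnick}
\begin{equation}
K(v)\to\kappa\in(0,\infty)\qquad\mbox{as } v\to V_c\,.
\label{vm}
\end{equation}
It covers the three classes of Ref.~\cite{bena}:
\begin{equation}
\begin{array}{lll}
\mbox{Class I:}&\phi\propto v^\beta e^{-v^\delta}\,,&\kappa=1\,,\\
\mbox{Class II:}&\phi\propto v^{-\beta}\,,&\kappa=(\beta-1)/(\beta-2)\,,\\
\mbox{Class III:}\quad&\phi\propto (V_c-v)^{\beta}\,,\quad&\kappa=(\beta+1)/(\beta+2)\,.
\end{array}
\label{classes}
\end{equation}
The limiting shape of $\alpha$ is $A(X)=[1+(\kappa-1)X]^{-1/(\kappa-1)}$, with $A=e^{-X}$ for $\kappa=1$. Where the bracket is not positive, $A=0$ if $\kappa<1$ and $A=\infty$ if $\kappa>1$.

Define the typical velocity $v_*$ and the scaling variables by
\begin{equation}
\xi=t\,\alpha(v_*)\,,\qquad \zeta=N\Phi(v_*)\,,\qquad \min(\xi,\zeta)=1\,,\qquad \Lambda=\ln\frac{\mu}{\alpha(v_*)}\,.
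\end{equation}
Then $\Lambda\simeq\min(\ln t,\kappa^{-1}\ln N)$. The {\em scaling limit} is $t,N\to\infty$ with $\xi$ and $\zeta$ converging in $[1,\infty]$, and we allow $t=\infty$ or $N=\infty$ from the start. Every way of sending $t,N\to\infty$ has such a subsequence. The growing regime is $(\xi,\zeta)=(1,\infty)$, and the stationary regime is $(\infty,1)$.

\subsection{Velocity distribution across the crossover}

\noindent{\bf Result 1.} {\em In the scaling limit with $\xi,\zeta$ finite, the law of $X=(V-v_*)/b(v_*)$ converges in total variation to the density}
\begin{equation}
F(X)=\xi A''(X)\int_{X-\zeta/\xi}^{X}dW\,e^{-\xi[A(W)-A(W+\zeta/\xi)]}\,.
\label{cross}
\end{equation}
For $\zeta\to\infty$ this gives the three laws of Ref.~\cite{bena}. For $\xi\to\infty$ it gives $A''e^{A'}$, that is, the Gumbel, Fr\'echet, and Weibull laws.

\subsection{Full collision statistics}

For $z>0$ define
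\begin{equation}
\Delta=\sqrt{(1-\kappa)^2+4\kappa z}\,,\qquad \psi(z)=\frac{\Delta-1-\kappa}{2}\,,\qquad \eta(z)=(z\partial_z)^2\psi\,,
\end{equation}
so that $(1+\psi)(\kappa+\psi)=\kappa z$ and $\psi>-\min(1,\kappa)$. For $c>0$, let $z_c$ solve $z\psi'(z)=c$, and let $I(c)=c\ln z_c-\psi(z_c)$. Explicitly,
\begin{equation}
z_c=\frac{c\Delta_c}{\kappa}\,,\qquad I(c)=c\ln\frac{c\Delta_c}{\kappa}-\frac{\Delta_c-1-\kappa}{2}\,,\qquad \Delta_c=2c+\sqrt{4c^2+(1-\kappa)^2}\,.
\end{equation}

All the nonuniversal information is contained in one function of the velocity,
\begin{equation}
Z(z,v)=\Phi(v)g(v)=\sum_k Z_k(v)z^k\,,\qquad g''=\frac{z\phi}{\alpha}\,g\,,\quad g(0)=1\,,\quad g'(0)=0\,.
\label{Z}
\end{equation}

The universal part is built from the solution $Y\simeq r^{-\kappa-\psi}$ ($r\to\infty$) of
\begin{equation}
rY''+\kappa Y'=\frac{\kappa z\,Y}{r-1+\hat s+\hat p\,\ell(r)}\,,\qquad \ell(r)=\int_1^r\frac{dr'}{r'^{\kappa}}\,.
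\label{univ}
\end{equation}
We will show that $m(\hat s,\hat p)=Y(1)$ is the Laplace transform of a finite positive measure $\nu_z(dT,dD)$ on $T,D\geqslant0$. With $\theta$ the step function, put
\begin{eqnarray}
{\cal W}(T,D;\xi,\zeta)&=&\theta(\xi-T)\,\theta(\zeta-D)\,e^{-\xi[1-A((\zeta-D)/\xi)]}\,,\\
h(x)&=&\kappa\,x^{-1-\psi}\int\nu_z(dT,dD)\,{\cal W}(T,D;\xi x,\zeta x^\kappa)\,,\\
H(z;\xi,\zeta)&=&\int_0^\infty dx\,h(x)\,.
\end{eqnarray}
The exponential in ${\cal W}$ is $e^{-\xi}$ if $\zeta=\infty$, and $e^{-(\zeta-D)}$ if $\xi=\infty$. These objects depend on $\phi$ only through $\kappa$.

\medskip
\noindent{\bf Result 2.} {\em In the scaling limit, $0<H<\infty$ and, locally uniformly in $z>0$,
\begin{equation}
\langle z^{n_c}\rangle\simeq H(z;\xi,\zeta)\,Z(z,v_*)\,,\qquad \ln Z(z,v_*)=\psi(z)\Lambda+o(\Lambda)\,.
\label{gf}
\end{equation}
If $k/\Lambda\to c\in(0,\infty)$, then
\begin{equation}
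{\rm Prob}(n_c=k)\simeq H(z_c;\xi,\zeta)\,Z_k(v_*)\simeq H(z_c;\xi,\zeta)\,\frac{\min_z z^{-k}Z(z,v_*)}{\sqrt{2\pi\eta(z_c)\Lambda}}\,.
\label{local}
\end{equation}
Given $n_c=k$, the law of $x=\alpha(V)/\alpha(v_*)$ converges in total variation to $h(x)/H$, taken at $z=z_c$.}
\medskip

In particular, ${\rm Prob}(n_c=k)=e^{-\Lambda I(c)+o(\Lambda)}$. Moreover, $n_c$ is asymptotically Gaussian, with
\begin{equation}
\langle n_c\rangle\simeq\frac{\kappa}{1+\kappa}\,\Lambda\,,\qquad {\rm Var}\,n_c\simeq\frac{\kappa(1+\kappa^2)}{(1+\kappa)^3}\,\Lambda\,.
\label{moments}
\end{equation}
With Eq.~(\ref{classes}), this proves all the prefactors of Refs.~\cite{sire,bena} for the present model, including those inferred by matching. For $\kappa=1/2$ and $t=\infty$, the power of $N$ in Eq.~(\ref{gf}) is $(\sqrt{1+8z}-3)/2$, as for the triangle in Ref.~\cite{bt}.

In the {\em growing regime} the universal functions are explicit:
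\begin{equation}
H(z;1,\infty)=\frac{\Gamma(1+\kappa)\,\Gamma(2+\kappa+2\psi)}{\Gamma(2+\psi)\,\Gamma(1+\kappa+\psi)^2}\,,\qquad
\frac{h(x)}{H}=\frac{\Gamma(1+\kappa+\psi)}{\Gamma(\kappa)}\,x^{\kappa-1}e^{-x}\,{\sf U}(\kappa+\psi,\kappa,x)\,,
\label{grow}
\end{equation}
where $x=t\alpha(V)$ and ${\sf U}$ is Tricomi's function. At $z=1$ the density is $\kappa x^{\kappa-1}\Gamma(1-\kappa,x)$, which is a common form of the three laws of Ref.~\cite{bena}. In the {\em stationary regime},
\begin{equation}
H(z;\infty,1)=\frac{1}{\Gamma(1+\psi/\kappa)}\int_0^\infty d\hat p\;\frac{\hat p^{\,\psi/\kappa}}{1+\hat p}\;m(0,\hat p)\,.
\label{stat}
\end{equation}

\noindent{\bf Result 3.} {\em Suppose that $\int^{V_c}(K-\kappa)^2dv/b<\infty$. There is a continuous function $C_\phi(z)>0$, the same at every stage of the crossover, such that for $c=k/\Lambda$ with a limit in $(0,\infty)$}
\begin{equation}
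{\rm Prob}(n_c=k)\simeq C_\phi(z_c)\,H(z_c;\xi,\zeta)\left[\frac{\alpha(v_*)^\kappa}{\Phi(v_*)}\right]^{\omega(z_c)}\frac{e^{-\Lambda I(c)}}{\sqrt{2\pi\eta(z_c)\Lambda}}\,,\qquad \omega=\frac{z-1-\psi}{\Delta}\,.
\label{explicit}
\end{equation}
The hypothesis holds when $\phi$ has one of the forms (\ref{classes}) near $V_c$. The bracket is then constant in Classes II and III. In Class I it is proportional to $\Lambda^{(1-\delta)/\delta}$, with $\omega=(\sqrt z-1)/2$ and $I(c)=2c\ln(2c)-2c+1$. For $\phi=e^{-v}$ one has $Z_k(v_*)=e^{-\Lambda}\Lambda^{2k}/(2k)!$. The random-walk formula of Ref.~\cite{sire} is this expression times $1+\Lambda/(2k+1)$, and Eq.~(\ref{local}) supplies the exact amplitude for the gas.

\medskip
\noindent{\bf Result 4.} {\em Let $N=\infty$, let $\phi$ be any density with finite mean, and let $\sigma^2={\rm Var}\,n_c$. At every $t>0$, the Wasserstein distance (the $L^1$ distance between distribution functions) from $(n_c-\langle n_c\rangle)/\sigma$ to a standard Gaussian is at most $5/\sigma$.}

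\section{Velocity distribution of the leader}
\label{velocity}

\subsection{General relations}

We first replace the $N$ followers by a Poisson process of unit density on $[-L,0]$. Appendix~\ref{fixedN} shows that this changes none of the limits.

A history with $k$ collisions consists of velocities $v_0<\dots<v_k=v$ and of the times $\tau_0,\dots,\tau_{k-1}$ spent at the first $k$ of them. The $j$th trajectory starts at $-D_j$, where $D_j=\sum_{i<j}\tau_i(v_j-v_i)$. The map from the $\tau_i$ to the $D_j$ is triangular, with Jacobian $\prod_i(v_{i+1}-v_i)$. Write $T=\sum_i\tau_i$ and $D=D_k$. The history is admissible when $T\leqslant t$ and $D\leqslant L$.

Another trajectory, of velocity $u$ and starting at $-d$, crosses this path exactly when
\begin{equation}
d<\sum_{i<k}\tau_i(u-v_i)_++(t-T)(u-v)_+\,.
\end{equation}
The right-hand side is at most $D$ for $u\leqslant v$, and equals $D+t(u-v)$ for $u\geqslant v$. Since $\int du\,\phi(u)(u-w)_+=\alpha(w)$, the mean number of such trajectories with $d\leqslant L$ is
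\begin{equation}
S=\sum_{i<k}\tau_i\,[\alpha(v_i)-\alpha(v)]+t\left[\alpha(v)-\alpha\!\left(v+\frac{L-D}{t}\right)\right].
\end{equation}
None of them may be present, so the probability density of the history is
\begin{equation}
\phi(v)\,e^{-S}\prod_{i<k}(v_{i+1}-v_i)\,\phi(v_i)\,.
\label{history}
\end{equation}
For exactly $N=L$ followers, $e^{-S}$ is replaced by $N!\,(1-S/N)^{N-k}/[(N-k)!\,N^k]$.

The choice $L=\infty$ gives the thermodynamic limit. In that case Eq.~(\ref{history}) says that $V(t)$ is a Markov process which jumps from $v$ to $u>v$ at rate $(u-v)\phi(u)$. This is the flux picture of Refs.~\cite{sire,bena}.

\subsection{Long-time behavior}

Suppose that the leader has collided at least once. The density for it to be at position $wt$ with velocity $v$ is, in the variables $(w,v)$,
\begin{equation}
t\,\phi(v)\,[1-\Phi(w)]\,e^{-t[\alpha(w)-\alpha(w+L/t)]}\,,\qquad w<v<w+L/t\,.
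\end{equation}
The last two factors require the initial trajectory and all the others to lie behind.

Set $v=v_*+Xb(v_*)$ and $w=v_*+Wb(v_*)$. By Appendix~\ref{ode}, the scaled density converges almost everywhere to the integrand of Eq.~(\ref{cross}). Integrating that limit over $X$ gives $\partial_We^{-\xi[A(W)-A(W+\zeta/\xi)]}$, whose integral is one. Scheff\'e's lemma then yields Result~1.

\section{Collision statistics}
\label{collision}

\subsection{Exact generating function}

Let $\nu_{k,v}(dT,dD)$ be the image, under the map to $(T,D)$, of the measure
\[
\prod_{i<k}(v_{i+1}-v_i)\,\phi(v_i)\,e^{-\tau_i[\alpha(v_i)-\alpha(v)]}\,dv_i\,d\tau_i\,.
\]
For $k=0$ it is a unit mass at the origin. It involves neither $t$ nor $L$. Equation~(\ref{history}) becomes
\begin{equation}
\frac{{\rm Prob}(n_c=k,\,V\in dv)}{\phi(v)\,dv}=\int\nu_{k,v}(dT,dD)\;\theta(t-T)\,\theta(L-D)\,e^{-t[\alpha(v)-\alpha(v+(L-D)/t)]}\,.
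\label{exact}
\end{equation}

In the Laplace transform the integrals over the $\tau_i$ factorize. For $s\geqslant0$ and $p>-\Phi(v)$,
\begin{eqnarray}
f_k&=&\int\nu_{k,v}\,e^{-sT-pD}=\int_{v_0<\dots<v_{k-1}<v}\;\prod_{i<k}\frac{(v_{i+1}-v_i)\,\phi(v_i)\,dv_i}{a(v_i)}\,,\label{fk}\\
a(u)&=&s+\alpha(u)-\alpha(v)+p\,(v-u)\,.
\end{eqnarray}
This is the iteration of a Volterra equation. Hence $\sum_kf_kz^k=f(v)$, where
\begin{equation}
f''(u)=\frac{z\phi(u)}{a(u)}\,f(u)\,,\qquad f(0)=1\,,\quad f'(0)=0\,.
\label{string}
\end{equation}
Equations (\ref{exact})--(\ref{string}) solve the Poisson gas for all $\phi$, $t$, and $L$. They also determine the fixed-$N$ probabilities, because at fixed $t/L$ the Poisson probabilities are their average with weights $e^{-L}L^N/N!$. The function $g$ in Eq.~(\ref{Z}) is the case $s=\alpha(v)$, $p=0$.

Equation~(\ref{string}) describes a vibrating string of mass density $\phi/a$, and we use its classical determinant representation. The product $\prod_i(v_{i+1}-v_i)$ is the determinant of the Brownian covariance matrix $v-\max(v_i,v_j)$. Thus Eq.~(\ref{fk}) gives the Fredholm series of the positive operator with this kernel on $L^2([0,v],\phi\,du/a)$. Since $a(u)\geqslant(v-u)[\Phi(v)+p]$, the operator has finite trace, and
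\begin{equation}
f(v)=\prod_j(1+\lambda_jz)\,,\qquad\lambda_j\geqslant0\,,\qquad\sum_j\lambda_j\leqslant\frac{1}{\Phi(v)+p}\,.
\label{product}
\end{equation}

\subsection{Long-time behavior: proof of Result 2}

Fix $x>0$ and let $v$ satisfy $\alpha(v)=x\,\alpha(v_*)$. Take $s=\hat s\,\alpha(v)$ and $p=\hat p\,\Phi(v)$. Appendix~\ref{ode} proves that
\begin{equation}
\frac{\Phi(v)f(v)}{Z(z,v_*)}\to x^{-\psi}\,m(\hat s,\hat p)\,,
\label{ratio}
\end{equation}
locally uniformly in $z>0$, $\hat s\geqslant0$, and $\hat p>-1$, with $m$ positive and continuous. By Appendix~\ref{bern}, the product form (\ref{product}) transfers this limit to single coefficients:
\begin{equation}
\frac{\Phi(v)f_k}{Z_k(v_*)}\to x^{-\psi}\,m(\hat s,\hat p)\Big|_{z=z_c}\qquad\mbox{if } k/\Lambda\to c\,.
\label{ratiok}
\end{equation}
That appendix also gives the second form in Eq.~(\ref{local}).

The left-hand side of Eq.~(\ref{ratiok}) is the Laplace transform of a positive measure. By the continuity theorem, $\nu_z$ exists, and $\Phi(v)\nu_{k,v}/Z_k(v_*)$ converges weakly to $x^{-\psi}\nu_z$ in the variables $\hat T=\alpha(v)T$ and $\hat D=\Phi(v)D$.

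We have $t\alpha(v)=\xi x$ and $L\Phi(v)\simeq\zeta x^\kappa$. The kernel in Eq.~(\ref{exact}) is at most one. It converges to ${\cal W}(\hat T,\hat D;\xi x,\zeta x^\kappa)$, locally uniformly away from the lines $\hat T=\xi x$ and $\hat D=\zeta x^\kappa$. These lines carry no $\nu_z$ mass except for countably many $x$. Since $\phi\,|dv|=K\Phi\,dx/x$, we obtain
\begin{equation}
\frac{{\rm Prob}(n_c=k,\,x\in dx)}{Z_k(v_*)\,dx}\to h(x)
\end{equation}
for almost every $x$, boundedly on compact subsets of $(0,\infty)$.

Appendix~\ref{tails} shows that small and large $x$ contribute uniformly little. The convergence therefore holds in $L^1$, and $H$ is finite. It is positive because $\nu_z\neq0$ and ${\cal W}>0$ for large $x$. This proves Eq.~(\ref{local}) and the conditional law of $x$. The same argument, with $\sum_kz^k\nu_{k,v}$ and Eq.~(\ref{ratio}), proves Eq.~(\ref{gf}). It allows $z$ to vary along a convergent sequence, so the limit is locally uniform and continuous in $z$.

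Finally, put $z=e^{\vartheta/\sqrt\Lambda}$ in Eq.~(\ref{gf}) and let $M=\partial_z\ln Z(z,v_*)|_{z=1}$. Appendix~\ref{bern} gives $M\simeq\psi'(1)\Lambda$ and
\[
\left\langle e^{\vartheta(n_c-M)/\sqrt\Lambda}\right\rangle\to e^{\eta(1)\vartheta^2/2}
\]
for every real $\vartheta$. The Gaussian limit and Eq.~(\ref{moments}) follow.

\subsection{Growing and stationary regimes}

In the growing regime only $\hat p=0$ is needed. Inserting a series in $1/r$ into Eq.~(\ref{univ}) gives
\begin{equation}
Y=r^{-\kappa-\psi}\,{}_2F_1\!\left(\kappa+\psi,1+\psi;2+\kappa+2\psi;\frac{1-\hat s}{r}\right).
\end{equation}
Euler's integral then reads
\begin{equation}
m(\hat s,0)=m_0\,(1+\psi)\int_0^1du\,u^\psi\left(1+\frac{\hat s\,u}{1-u}\right)^{-\kappa-\psi},\qquad m_0=\frac{\Gamma(2+\kappa+2\psi)}{\Gamma(2+\psi)\Gamma(1+\kappa+\psi)}\,.
\end{equation}
Under $\nu_z/m_0$, therefore, $T=Gu/(1-u)$, where $u$ has density $(1+\psi)u^\psi$ and $G$ is an independent Gamma variable of shape $\kappa+\psi$. It follows that
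\[
h(x)=\kappa\,m_0\,e^{-x}\left\langle(x+G)^{-1-\psi}\right\rangle.
\]
The average equals $x^{\kappa-1}{\sf U}(\kappa+\psi,\kappa,x)$. Its integral against $e^{-x}$ is a negative moment of a Gamma variable of shape $1+\kappa+\psi$, namely $\Gamma(\kappa)/\Gamma(1+\kappa+\psi)$. This proves Eq.~(\ref{grow}).

In the stationary regime put $q=x^\kappa$. Then $H=\int dq\,q^{-1-\psi/\kappa}\int\nu_z\,\theta(q-D)\,e^{-(q-D)}$. The inner integral has Laplace transform $m(0,\hat p)/(1+\hat p)$ with respect to $q$. Writing $q^{-1-\psi/\kappa}$ as a Gamma integral gives Eq.~(\ref{stat}).

\subsection{Arbitrary tails: proof of Result 4}

Let $L=\infty$, and observe the gas at an independent time $\tilde t=tE$, with $E$ exponential of mean one. With $s=1/t$, Eqs.~(\ref{exact})--(\ref{string}) give
\begin{equation}
\langle z^{n_c(\tilde t)}\rangle=s\int_0^\infty\frac{\phi f\,dv}{s+\alpha}=\frac sz\lim_{v\to\infty}\frac{f(v)}{v}\,,\qquad f''=\frac{z\phi f}{s+\alpha}\,.
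\end{equation}
The limit is locally uniform in $z$, and each $f(v)$ has the form (\ref{product}). By the Laguerre--P\'olya theorem~\cite{levin}, the generating function is $Ce^{\lambda z}\prod_j(1+\lambda_jz)$ with $\lambda,\lambda_j\geqslant0$. So $n_c(\tilde t)$ is a sum of independent Bernoulli variables and possibly a Poisson variable, which is itself a limit of such sums.

Goldstein~\cite{goldstein} proved that a sum of independent centered variables $Y_j$ lies within Wasserstein distance $\sum\langle|Y_j|^3\rangle/\sum\langle Y_j^2\rangle$ of the Gaussian with the same variance. For centered Bernoulli variables this ratio is at most one.

It remains to compare $n_c(\tilde t)$ with $n_c(t)$. A jump from $v$ lands above $u$ with probability
\[
\frac{\alpha(u)+(u-v)\Phi(u)}{\alpha(v)}\geqslant\frac{\alpha(u)}{\alpha(v)}\,.
\]
Each collision thus multiplies the collision rate $\alpha(V)$ by a factor that is stochastically smaller than a uniform one. Also ${\rm Prob}[V(t_1)\leqslant v]\leqslant e^{-t_1\alpha(v)}$, since no trajectory may then be beyond $vt_1$.

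Both inequalities are equalities for the running minimum of a unit Poisson process in the quadrant of times and heights. That minimum makes a Poisson number of jumps in $(t_1,t_2]$, with mean $\ln(t_2/t_1)$. Coupling the two processes jump by jump shows that this number dominates $n_c(t_2)-n_c(t_1)$. Therefore
\begin{equation}
\left\langle[n_c(\tilde t)-n_c(t)]^2\right\rangle\leqslant\left\langle|\ln E|+\ln^2E\right\rangle<4\,.
\end{equation}
The two centered counts are within distance $2$ of each other. Their standard deviations differ by at most $2$, so the corresponding Gaussians are within distance $2$ as well. The triangle inequality gives $2+1+2=5$, and division by $\sigma$ proves Result~4.

\section{Exact results for all time in each class}
\label{example}

Take $N=\infty$ and $\phi(v)=A''(v)$ for $v\geqslant0$. This is the exponential density for $\kappa=1$, a shifted power law for $\kappa>1$, and a bounded density for $\kappa<1$. Here $\alpha=A$, $\Phi=\alpha^\kappa$, and $K\equiv\kappa$. For a leader with initial velocity $v$, the generating function ${\cal G}$ obeys
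\begin{equation}
\partial_t{\cal G}(v)=-\alpha(v){\cal G}(v)+z\int_v^\infty du\,(u-v)\phi(u)\,{\cal G}(u)\,,\qquad {\cal G}|_{t=0}=1\,.
\end{equation}
The operator on the right is bounded, so the Taylor series in $t$ converges. Because $(\alpha^{j+1})''=(j+1)(j+\kappa)\alpha^j\phi/\kappa$, the operator maps $\alpha^j$ to
\[
-\alpha^{j+1}\left[1-\frac{\kappa z}{(j+1)(j+\kappa)}\right].
\]
Averaging over the initial velocity with $\langle\alpha^n\rangle=\kappa/(\kappa+n)$, we find for all $t$
\begin{equation}
\langle z^{n_c}\rangle=\sum_{n\geqslant0}\frac{(-t)^n}{n!}\,\frac{\kappa}{\kappa+n}\prod_{j=0}^{n-1}\left[1-\frac{\kappa z}{(j+1)(j+\kappa)}\right]={}_2F_2(-\psi,1+\kappa+\psi;1,1+\kappa;-t)\,.
\label{2F2}
\end{equation}

This formula provides two checks. First, its derivative at $z=1$ is
\[
\langle n_c\rangle=\frac{\kappa}{1+\kappa}\int_0^t\frac{1-e^{-u}}{u}\,du\,,
\]
which for $\kappa=1$ is the exact mean found in Ref.~\cite{bena}. Second, the large-argument expansion of ${}_2F_2$ gives
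\begin{equation}
\langle z^{n_c}\rangle\simeq\frac{\Gamma(1+\kappa)\,\Gamma(1+\kappa+2\psi)}{\Gamma(1+\psi)\,\Gamma(1+\kappa+\psi)^2}\;t^{\psi}\,.
\end{equation}
For this family Eq.~(\ref{Z}) is solved by powers of $\alpha$, and $Z\simeq(1+\psi)\,t^\psi/\Delta$. Multiplying by the amplitude in Eq.~(\ref{grow}) reproduces the same expression.

\section{Conclusions}
\label{end}

The history of the leader is governed by the string equation (\ref{string}). From it we have obtained the full distribution of the number of collisions and the crossover between the two regimes, the two problems left open in Ref.~\cite{bena}. The tail of $\phi$ fixes the rate function, the crossover amplitude, and the conditional law of the velocity through the single number $\kappa$. In the infinite gas, the Gaussian approximation needs no regularity of the tail.

Inside the crossover, $H$ is specified by Eq.~(\ref{univ}) and by integrals, and we have not found a closed form. The ranges $k\ll\Lambda$ and $k\gg\Lambda$ are described by the exact formulas but lie outside Result~2. It would also be useful to treat nonuniform initial densities, which arise in the shell model of evolution~\cite{jain}.

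\appendix

\section{Asymptotics of the differential equation}
\label{ode}

Constants $C$ may depend on $\phi$ and on compact parameter ranges. Put $y=\ln[\mu/\alpha(v)]$. Then
\begin{equation}
dy=\frac{dv}{b}\,,\qquad\frac{d\ln\Phi}{dy}=-K\,,\qquad\frac{d\ln b}{dy}=K-1\,.
\end{equation}
The function $K$ is locally integrable in $y$ and tends to $\kappa$. Fix $0<\epsilon<\min(1,\kappa)$. For all $u\leqslant v$, with $r=\alpha(u)/\alpha(v)$,
\begin{equation}
\frac{\Phi(v)}{\Phi(u)}\leqslant Cr^{-\epsilon}\,,\qquad\frac{v-u}{b(v)}=\int_1^rdr'\,\frac{\Phi(v)}{\Phi(u')}\leqslant Cr^{1-\epsilon}\,.
\label{potter}
\end{equation}
For any fixed $r>0$ and $v\to V_c$, these two quantities tend to $r^{-\kappa}$ and $\ell(r)$. Inverting, $\alpha(v+Xb)/\alpha(v)\to A(X)$. Likewise $\Phi(v+Xb)/\Phi(v)\to-A'(X)$ and $b\,\phi(v+Xb)/\Phi(v)\to A''(X)$, wherever $0<A<\infty$.

{\em The function $Z$.} The quantity $R=bg'/g\geqslant0$ obeys
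\begin{equation}
\frac{dR}{dy}=zK+(K-1)R-R^2=(K-\kappa)(z+R)-(R-\kappa-\psi)(R+1+\psi)\,.
\label{riccati}
\end{equation}
For large $y$ the right-hand side is positive below, and negative above, any given neighborhood of $\kappa+\psi$, and it is bounded away from zero there. Hence $R\to\kappa+\psi$, and
\begin{equation}
\frac{d\ln Z}{dy}=R-K\to\psi\,,\qquad\frac{d\ln(g/b)}{dy}\to1+\psi>0\,,
\label{growth}
\end{equation}
locally uniformly in $z$. In particular, $\ln Z\,/\,y\to\psi$, and $Z(z,v)/Z(z,v_*)\to x^{-\psi}$ at fixed $x$.

{\em Proof of Eq.~(\ref{ratio}).} It suffices to show that $f(v)/g(v)\to m(\hat s,\hat p)$. By Eq.~(\ref{potter}), $a(u)/\alpha(u)=1+O(r^{-\epsilon})$. Choose a large $r_0$ and consider $r\geqslant r_0$. Integrate the identity $(f'g-fg')'=z\phi\,(1/a-1/\alpha)fg$, and use that $f$ is increasing. With $y$ now the coordinate of $u$, this gives
\begin{equation}
b\left|\frac{f'}{f}-\frac{g'}{g}\right|(u)\leqslant Cr^{-\epsilon}\int_0^ydy'\,K(y')\,\frac{(g/b)(y')}{(g/b)(y)}\leqslant Cr^{-\epsilon}\,,
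\end{equation}
where the last step uses Eq.~(\ref{growth}). A second integration gives $f/g=1+O(r^{-\epsilon})$. At $r=r_0$, the function $f/g(v)$ therefore has value $r_0^{-\kappa-\psi}$ and logarithmic derivative $-r\partial_r\ln f=\kappa+\psi$. Both hold up to a relative error $O(r_0^{-\epsilon})+o(1)$.

On $1\leqslant r\leqslant r_0$, write Eq.~(\ref{string}) as a Volterra equation in $X=(u-v)/b(v)$. Its kernel is bounded, even for $\hat s=0$, because $a/\alpha(v)\geqslant(1+\hat p)|X|$. The kernel converges pointwise, so the Volterra series converges by domination. The limiting equation, written in the variable $r$, is Eq.~(\ref{univ}). The value at $r=1$ is a positive linear combination of the value and the $u$-derivative at $r_0$, so relative errors are not amplified.

In the variable $\ln r$, Eq.~(\ref{univ}) is an exponentially small perturbation of an equation with constant coefficients and exponents $-\kappa-\psi$ and $1+\psi$. By Levinson's theorem~\cite{levinson}, the solution $Y\simeq r^{-\kappa-\psi}$ exists, is unique, and satisfies $-rY'/Y\to\kappa+\psi$. Letting first $v\to V_c$ and then $r_0\to\infty$ proves $f(v)/g(v)\to Y(1)>0$. All the estimates are locally uniform in $(z,\hat s,\hat p)$, so the limit is continuous.

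{\em Proof of Result 3.} The hypothesis says that $K-\kappa$ is square integrable at large $y$. By Eq.~(\ref{riccati}), $\varrho=R-\kappa-\psi$ solves a linear equation with damping at least $1+\psi$ and a square-integrable source. So $\varrho$ is square integrable too. The same equation reads
\[
\varrho'=-\Delta\varrho+(z+\kappa+\psi)(K-\kappa)+(K-\kappa-\varrho)\varrho\,,
\]
and its last term is integrable. Integrating and inserting in Eq.~(\ref{growth}), we find that $\ln Z-\psi y-\omega\int_0^y(K-\kappa)$ converges, locally uniformly in $z$. Hence
\begin{equation}
Z\simeq C_\phi(z)\,e^{\psi y}\,(\alpha^\kappa/\Phi)^{\omega}\,.
\label{Zexp}
\end{equation}
The Cauchy--Schwarz inequality gives $\ln(\alpha^\kappa/\Phi)=o(\sqrt y)$. The last remark of Appendix~\ref{bern} then turns Eq.~(\ref{local}) into Eq.~(\ref{explicit}).

For the tails (\ref{classes}), $K=\kappa$ near $V_c$ in Classes II and III. In Class I, integration by parts gives $K-1=O(v^{-\delta})=O(1/y)$. The hypothesis thus holds in all three cases.

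\section{From generating functions to probabilities}
\label{bern}

Let $Q(z)=\sum_kQ_kz^k=Q_0\prod_j(1+\lambda_jz)$, with $\lambda_j\geqslant0$. For $z>0$, the weights $z^kQ_k/Q(z)$ are the law of a sum of independent Bernoulli variables. Its mean is $M=z\partial_z\ln Q$ and its variance is $\sigma^2=(z\partial_z)^2\ln Q$. The local limit theorem for such sums~\cite{pitman} states that
\begin{equation}
\sup_k\left|\sigma\,\frac{z^kQ_k}{Q(z)}-\frac{e^{-(k-M)^2/2\sigma^2}}{\sqrt{2\pi}}\right|\leqslant\frac C\sigma\,,
\label{llt}
\end{equation}
with an absolute constant. It extends to infinite products by passing to the limit.

Take $Q=Z(z,v_*)$ or $Q=\Phi(v)f(v)$ at fixed $x$. In both cases $\Lambda^{-1}\sum_j\ln(1+\lambda_jz)\to\psi+\kappa$ for $z>0$. On compact subsets of ${\rm Re}\,z>0$ we have $|\ln(1+\lambda z)|\leqslant C\ln(1+\lambda)$. By Vitali's theorem all derivatives converge as well. Thus $M\simeq z\psi'\Lambda$, $\sigma^2\simeq\eta\Lambda$, and the third logarithmic derivative is $O(\Lambda)$.

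Let $z_*$ minimize $z^{-k}Z(z,v_*)$. Then $M=k$ for $Q=Z$, and $z_*\to z_c$. Equation~(\ref{llt}) gives the second form in Eq.~(\ref{local}).

Next expand $\ln Q(z_*e^{1/\sqrt\Lambda})-\ln Q(z_*)$ for both choices of $Q$. By Eq.~(\ref{ratio}) the two increments differ by $o(1)$. The second-order terms have the same limit and the remainders vanish, so the two means differ by $o(\sqrt\Lambda)$. Applying Eq.~(\ref{llt}) to both functions proves Eq.~(\ref{ratiok}).

Under Eq.~(\ref{Zexp}), the same expansion at $z_c$, with $c=k/\Lambda$, gives $M=k+o(\sqrt\Lambda)$. One may then replace $z_*$ by $z_c$ in Eq.~(\ref{local}).

\section{Very fast and very slow leaders}
\label{tails}

We estimate the coefficient of $z^k$, evaluating generating functions at $z=z_*$. The bounds needed for Eq.~(\ref{gf}) are the same, without the use of Eq.~(\ref{llt}). Stars denote values at $v_*$.

{\em Small $x$.} Let $x\leqslant1/2$. The kernel in Eq.~(\ref{exact}) is at most $e^{2-T/t-D/L}$, so we take $s=1/t$ and $p=1/L$.

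If $\xi=1$, then $s=\alpha_*$ and $a(u)\geqslant\max[\alpha(u),\alpha_*]$. If $\zeta=1$, then $p=\Phi_*$ and $a(u)\geqslant\Phi_*(v-u)$; moreover $p(v-v_*)\geqslant\alpha_*-\alpha(v)\geqslant\alpha(v)$. In both cases $a\geqslant\alpha$ on $[0,v_*]$. With $q(u)=1+(u-v_*)/b_*$, both cases also give
\begin{equation}
\frac{u-u'}{a(u')\,q(u)}\leqslant\frac{1}{\Phi_*}\quad\mbox{for } v_*\leqslant u'<u\leqslant v\,,\qquad\int_{v_*}^{V_c}\phi\,q=2\Phi_*\,.
\end{equation}
Iterate the Volterra equation for $f/q$, starting from $v_*$. Coefficient by coefficient in $z$, this yields
\begin{equation}
f(v)\leqslant q(v)\,e^{2z}\,[g(v_*)+b_*g'(v_*)]\leqslant2q(v)\,e^{2z}g(v_1)\,,
\end{equation}
where $\alpha(v_1)=\alpha_*/2$. The last step uses $v_1-v_*\geqslant b_*/2$ and the convexity of each coefficient of $g$.

By Eq.~(\ref{llt}), every coefficient of $g(v_1)$ obeys $z^jg_j(v_1)\leqslant Cg(v_1)/\sqrt\Lambda$. Hence $f_k\leqslant Cq(v)Z_k(v_*)/\Phi_*$. Equation~(\ref{potter}) gives $\int_v^{V_c}\phi\,q\leqslant C\Phi_*x^\epsilon$. Therefore
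\begin{equation}
{\rm Prob}(n_c=k,\;x\leqslant x_0)\leqslant Cx_0^\epsilon\,Z_k(v_*)\,.
\end{equation}

{\em Large $x$.} Let $x\geqslant1$, so that $t\alpha(v)\geqslant x$ and $L\Phi(v)\geqslant x^\epsilon/C$. The ratio $\alpha(v+b)/\alpha(v)$ is continuous, is less than one, and tends to $A(1)<1$. It is therefore bounded away from one. For $D\leqslant L/2$, convexity of $\alpha$ then gives
\[
t\left[\alpha(v)-\alpha\!\left(v+\frac{L-D}{t}\right)\right]\geqslant\frac1C\min[t\alpha(v),L\Phi(v)]\,.
\]
For $D>L/2$ we use $1\leqslant e^{D\Phi(v)/2-L\Phi(v)/4}$. In both cases the kernel is at most $\exp[-x^\epsilon/C+D\Phi(v)/2]$, so we take $s=0$ and $p=-\Phi(v)/2$.

For these values $f(v)\leqslant Cg(v)$ for all $v$. This follows from Appendix~\ref{ode} near $V_c$, and from Eq.~(\ref{product}) elsewhere. Equation~(\ref{growth}) gives $Z(z,v)\leqslant Cx^CZ(z,v_*)$.

If $y\geqslant\Lambda/2$, Appendix~\ref{bern} gives $f_k\leqslant Cz^{-k}f/\sqrt\Lambda$. If $y<\Lambda/2$, we use $f_k\leqslant z^{-k}f$ and $\Lambda\leqslant2\ln x$. In either case $\Phi(v)f_k\leqslant Cx^CZ_k(v_*)$. Hence
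\begin{equation}
{\rm Prob}(n_c=k,\;x\geqslant x_1)\leqslant CZ_k(v_*)\int_{x\geqslant x_1}dy\,K\,x^Ce^{-x^\epsilon/C}\,.
\end{equation}
The integrals of $K$ over unit intervals of $y$ are bounded. The last integral therefore tends to zero as $x_1\to\infty$, uniformly in $t$ and $L$.

\section{Fixed particle number}
\label{fixedN}

The ratio of the fixed-$N$ weight of a history to its Poisson weight (\ref{history}) is
\begin{equation}
\frac{N!}{(N-k)!\,N^k}\left(1-\frac SN\right)^{N-k}e^{S}=\frac{\Pi_{N-S}(N-k)}{\Pi_N(N)}\,,\qquad\Pi_\lambda(j)=\frac{e^{-\lambda}\lambda^j}{j!}\,.
\end{equation}
It is always at most $C\sqrt N$. It equals $1+O(N^{-1/3})$ when $k,S\leqslant N^{1/3}$.

The remaining histories, weighted by $z^k$, have total Poisson weight at most
\begin{equation}
e^{-N^{1/3}}\langle(ez)^{n_c}\rangle+e^{-N^{1/3}/2}\langle(2z)^{n_c}\rangle_{1/2}\,.
\end{equation}
The subscript denotes the gas of half the density, whose weights are those of Eq.~(\ref{history}) multiplied by $2^{-k}e^{S/2}$. Since $\Lambda\leqslant C\ln N$, the Poisson version of Eq.~(\ref{gf}) bounds both averages by powers of $N$. For the same reason $Z(z,v_*)$ and $Z_k(v_*)$ are at least $N^{-C}$. The remaining histories are thus negligible, and Results 1--3 hold at fixed $N$.

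\end{document}
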